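\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\title[Product ranks and Waring-like ranks of symmetric forms]{Product ranks and Waring-like ranks of symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}

\begin{abstract}
We prove that the elementary symmetric polynomial of degree $2k$ in $n$ variables is a sum of $(1+o(1))\binom nk/\binom{2k}{k}$ products of complex linear forms. This matches the lower bound of Nisan and Wigderson for homogeneous circuits of depth three and determines the leading term of the product rank in every even degree. Over the real numbers the leading term is twice as large.

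More generally, we allow summands $L_1^{\mu_1}\cdots L_s^{\mu_s}$ with any prescribed exponents. For each choice of exponents, the catalecticant bound gives the rank up to $o(n^k)$ for all symmetric forms of degree $2k$, and for all forms of degree $2k$ that are polynomials in the squares of the variables.

When the degree $d=o(n)$ tends to infinity, with either parity, we show that the bound of Nisan and Wigderson is sharp up to a factor $2^{o(d)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be $\CC$ or $\RR$, and let $S=K[x_1,\dots,x_n]$ act on $E=K[X_1,\dots,X_n]$ by differentiation. For a form $F\in E$ of degree $d$ we write $H_F$ for the Hilbert function of the artinian Gorenstein algebra $S/\ann(F)$. Thus $H_F(k)$ is the dimension of the space of derivatives of $F$ of order $k$. The \emph{product rank}, or \emph{Chow rank}, $\pr_K(F)$ is the least number of products of $d$ linear forms over $K$ with sum $F$. It is the least top fan-in of a homogeneous circuit of depth three for $F$. We omit the subscript when $K=\CC$.

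Nisan and Wigderson \cite{NW} bounded the product rank from below by counting derivatives. For the elementary symmetric polynomial $e_d$ in $n\ge d$ variables, their argument gives
\begin{equation}\label{eq:NW}
\pr(e_d)\ \ge\ \binom nk\Big/\binom dk,\qquad k=\lfloor d/2\rfloor .
\end{equation}
The numerator has the right order of magnitude in $n$, as is seen from the power sum decompositions of Lee \cite{Lee}. The problem that we address is whether the denominator is right. For that to happen, nearly all of the $\binom dk$ derivatives of nearly every summand have to contribute.

In degree two the answer is known. The product rank of $e_2$ is $\lceil n/2\rceil$ over $\CC$ and $n-1$ over $\RR$, the latter being the algebraic form of the Graham--Pollak theorem; see Radhakrishnan, Sen and Vishwanathan \cite{RSV}. In higher degree, upper bounds come from partitions of the complete $d$-uniform hypergraph into complete $d$-partite hypergraphs. Alon \cite{Alon} obtained $(1+o(1))\binom nk$ summands. Leader, Mili\'cevi\'c and Tan \cite{LMT} lowered the constant to $14/15$ for $d=4$, and Leader and Tan \cite{LT} showed that it decays exponentially with $d$. The best bounds of this kind that we know of are due to Babu \cite{Babu}, with constant $11/12$ for $d=4$ and $O(d\,(11/12)^{d/4})$ in general. Over $\CC$ one gets the constant $2^{-k}$ for $d=2k$ by expanding in power sums and factoring sums of two squares. This still differs from \eqref{eq:NW} by a factor exponential in $k$, and for quartics it leaves the range from $n^2/12$ to $n^2/8$. We close the gap in every even degree by proving
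\[
\pr(e_{2k})=(1+o(1))\frac{\binom nk}{\binom{2k}k},\qquad
\pr_\RR(e_{2k})=(2+o(1))\frac{\binom nk}{\binom{2k}k}.
\]

The complex statement holds for all the Waring-like decompositions considered by Catalisano, Chiantini, Geramita and Oneto \cite{CCGO}. Let $\mu=(\mu_1,\dots,\mu_s)$ be a partition of $d$. A form has \emph{type $\mu$} if it is a scalar multiple of $L_1^{\mu_1}\cdots L_s^{\mu_s}$ for linear forms $L_i$, which need not be distinct. The \emph{$\mu$-rank} $r_\mu(F)$ is the least number of complex forms of type $\mu$ with sum $F$. The \emph{border $\mu$-rank} $\underline r_\mu(F)$ is the least $r$ such that $F$ is a limit of forms of $\mu$-rank at most $r$. The partitions $(d)$, $(d-1,1)$ and $(1^d)$ give the Waring rank, the tangential rank and the product rank. We let $N_\mu(k)$ be the coefficient of $t^k$ in $\prod_i(1+t+\dots+t^{\mu_i})$.

In Section~\ref{sec:basis} we study the apolar algebra of a single monomial with exponents $\mu$. Using the Strong Lefschetz Property, we show that its catalecticant pairing has an orthogonal basis consisting of products of linear forms (Theorem~\ref{thm:basis}).

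In Section~\ref{sec:decomp} we use this basis to make one form of type $\mu$ account for $N_\mu(k)$ squares of monomials at once. It also produces many unwanted terms, and we arrange the summands so that these add up to a form of small rank (Theorem~\ref{thm:boxes}). The strategy of merging products and then correcting cheaply is that of Pan's trilinear aggregation for matrix multiplication \cite{Pan}.

Section~\ref{sec:even} contains the main results. Theorem~\ref{thm:even} treats all polynomials in $X_1^2,\dots,X_n^2$ and Theorem~\ref{thm:sym} treats all symmetric forms. In both cases, if $F$ has degree $2k$ and $\mu$ is a partition of $2k$, then
\[
r_\mu(F)=\frac{H_F(k)}{N_\mu(k)}+o(n^k).
\]
We also find the real product rank, and the border rank after multiplication by a power of a new variable, to the same precision.

In Section~\ref{sec:growing} we let the degree grow. If $d\to\infty$ and $d=o(n)$, then the elementary and the complete symmetric polynomials have product rank $2^{-d+o(d)}\binom n{\lfloor d/2\rfloor}$ (Theorem~\ref{thm:growing}). For a fixed odd degree $d$ we determine the leading term only up to a factor $2d$ (Remark~\ref{rmk:odd}).

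\section{An orthogonal basis of products for a monomial complete intersection}\label{sec:basis}

Let $\mu_1,\dots,\mu_s$ be non-negative integers with sum $d$, and put
\[
A=K[y_1,\dots,y_s]/(y_1^{\mu_1+1},\dots,y_s^{\mu_s+1}),\qquad \ell=y_1+\dots+y_s .
\]
Then $\dim A_k=N_\mu(k)$. For $f\in A$ we let $\int f$ be the coefficient of $y_1^{\mu_1}\cdots y_s^{\mu_s}$ in $f$. The pairing $(f,g)\mapsto\int fg$ on $A$ is perfect. By the theorem of Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, multiplication by $\ell^{d-2j}$ is a bijection $A_j\to A_{d-j}$ for every $j\le d/2$. We need this only for two variables.

\begin{dfn}
A finite set $V$ of homogeneous elements of $A$ is a \emph{frame} if
\begin{enumerate}
\item $A=\bigoplus_{v\in V}K[\ell]\,v$;
\item $\int \ell^t vv'=0$ for all $t\ge0$ and all distinct $v,v'\in V$;
\item if $v\in V$ has degree $j$, then $2j\le d$, $\ell^{d-2j+1}v=0$ and $\int\ell^{d-2j}v^2\ne0$.
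\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:two}
For $a,b\ge0$, the algebra $T=K[u,y]/(u^{a+1},y^{b+1})$ has a frame $\{w_0,\dots,w_{\min(a,b)}\}$ with $\deg w_i=i$.
\end{lemma}

\begin{proof}
Here $\ell=u+y$ and $d=a+b$. For $i\le d/2$, the Strong Lefschetz Property shows that the kernel of $\ell^{d-2i+1}$ on $T_i$ has dimension $\dim T_i-\dim T_{i-1}$. This is one if $i\le\min(a,b)$ and zero otherwise. In the first case let $w_i$ span the kernel. Condition (1) is the Lefschetz decomposition.

Let $i>i'$. For degree reasons $\int\ell^tw_iw_{i'}$ vanishes unless $t=d-i-i'$. For this value we have $t\ge d-2i+1$, so $\ell^tw_i=0$. This proves (2). Since the pairing on $T$ is perfect, $w_i$ cannot be orthogonal to $K[\ell]w_i$ as well, and (3) follows.
\end{proof}

Below, a non-zero constant counts as a product of no linear forms.

\begin{prop}\label{prop:frame}
Assume that $K=\CC$, or that $K=\RR$ and all $\mu_i$ equal one. Then $A$ has a frame whose elements are products of linear forms over $K$.
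\end{prop}

\begin{proof}
We use induction on $s$. For $s=1$ the set $\{1\}$ is a frame. For $s>1$ put $y=y_s$, $b=\mu_s$ and $u=\ell-y$, and write $A=A'\otimes K[y]/(y^{b+1})$. Let $V'$ be a frame of $A'$ consisting of products of linear forms. Then
\[
A=\bigoplus_{v\in V'}K[u,y]\,v,
\]
and distinct summands are orthogonal by condition (2) for $V'$.

Fix $v\in V'$ of degree $j$, and let $a=d-b-2j$. By (3) we have $u^{a+1}v=0$, and the number $c=\int_{A'}u^av^2$ is not zero. Therefore $f\mapsto fv$ is an isomorphism of $K[u,y]$-modules from $T=K[u,y]/(u^{a+1},y^{b+1})$ to $K[u,y]v$, and
\[
\int_A (fv)(gv)=c\int_Tfg .
\]
Take the elements $w_iv$, where the $w_i$ form the frame of $T$ from Lemma~\ref{lem:two}. Since $a+b-2i=d-2(i+j)$, these elements, for all $v\in V'$ together, form a frame of $A$.

Each $w_i$ is represented by a binary form in $u$ and $y$, so over $\CC$ it is a product of linear forms. If $b=1$, then $\deg w_i\le1$ and the same is true over $\RR$.
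\end{proof}

\begin{thm}\label{thm:basis}
Keep the assumption of Proposition~\ref{prop:frame}, and let $2\le 2k\le d$. Then $A_k$ has a basis $P_1,\dots,P_N$, with $N=N_\mu(k)$, such that every $P_a$ is a product of $k$ linear forms and
\[
\int\ell^{d-2k}P_aP_b\ne0\quad\Longleftrightarrow\quad a=b .
\]
If $K=\RR$ and $d=2k$, exactly half of the numbers $\int P_a^2$ are positive.
\end{thm}

\begin{proof}
Let $V$ be the frame from Proposition~\ref{prop:frame}. If $v\in V$ has degree $j$, then $K[\ell]v$ is one-dimensional in the degrees $j,\dots,d-j$ and zero in all others. Hence the elements $\ell^{k-j}v$, for $v\in V$ of degree $j\le k$, form a basis of $A_k$. They have the required properties by (2) and (3).

In the real case with $d=2k$, the squarefree monomials of degree $k$ form a basis of $A_k$, and each of them pairs non-trivially only with its complement. The pairing is thus a sum of $N/2$ hyperbolic planes, and the last claim follows from Sylvester's law of inertia.
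\end{proof}

\begin{rmk}
Orthogonal bases adapted to $\ell$ are classical. In the squarefree case they are Gelfand--Tsetlin bases, and the construction by adding one variable at a time can be found in \cite{Srinivasan}; see also \cite{Filmus}. An orthogonal splitting by powers of $\ell$ for the apolar algebra of a complete symmetric polynomial is given in \cite[Proposition 2.10]{BMMN}. What matters here is that the basis elements factor into linear forms, a feature also known from the Bethe vectors of the Gaudin model.
\end{rmk}

\section{A decomposition for sums of squares of monomials}\label{sec:decomp}

Fix $k\ge1$ and a partition $\mu$ of $d\ge2k$. Let $P_1,\dots,P_N$ be the basis from Theorem~\ref{thm:basis}, and write
\[
P_a=\alpha_{a,1}\cdots\alpha_{a,k},\qquad \alpha_{a,r}=\sum_{i=1}^s\alpha_{a,r,i}\,y_i .
\]
We abbreviate $\{1,\dots,m\}$ to $[m]$. Take new variables $X_0$ and $Z_{a,r}$, for $a\in[N]$ and $r\in[k]$, and consider
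\[
\Pi(X_0,Z)=\int\Big(X_0\ell+\sum_{a,r}Z_{a,r}\alpha_{a,r}\Big)^{d}
=\frac{d!}{\mu_1!\cdots\mu_s!}\prod_{i=1}^s\Big(X_0+\sum_{a,r}\alpha_{a,r,i}Z_{a,r}\Big)^{\mu_i}.
\]
This form has type $\mu$, and it still does when linear forms are substituted for its variables. Put $Z_a=Z_{a,1}\cdots Z_{a,k}$.

\begin{dfn}
A monomial $X_0^{\,j}\prod_{a,r}Z_{a,r}^{\nu_{a,r}}$ is \emph{thin} if $\sum_{a=1}^N\min_{r}\nu_{a,r}\le1$.
\end{dfn}

\begin{lemma}\label{lem:expand}
We have
\[
\Pi=X_0^{d-2k}\sum_{a=1}^N\gamma_aZ_a^2+R+R',
\]
where $\gamma_a$ is a positive multiple of $\int\ell^{d-2k}P_a^2$, all monomials of $R$ are thin, and all monomials of $R'$ have degree greater than $2k$ in the variables $Z_{a,r}$. In particular $\gamma_a\neq0$, and $R'=0$ if $d=2k$.
\end{lemma}

\begin{proof}
A monomial that is not thin is divisible by some $Z_aZ_b$, where $a=b$ is allowed. If it has total degree $d$ and degree at most $2k$ in the $Z_{a,r}$, it must be $X_0^{d-2k}Z_aZ_b$. By the multinomial theorem, the coefficient of this monomial in $\Pi$ is a positive multiple of $\int\ell^{d-2k}P_aP_b$. Now apply Theorem~\ref{thm:basis}.
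\end{proof}

Orthogonality has removed the terms $Z_aZ_b$ with $a\ne b$. To control the thin terms, we add up many substitutions of $\Pi$, indexed as follows.

\begin{notation}\label{not:index}
Let $\Omega=[k]^N$ and $\Omega_{a,r}=\{\omega\in\Omega\colon\omega_a=r\}$. For each $a$, the sets $\Omega_{a,1},\dots,\Omega_{a,k}$ partition $\Omega$, and each has $k^{N-1}$ elements. Let $q$ be a positive integer and put
\[
M=q^{k^{N-1}}.
\]
For each $(a,r)$, identify the set of maps $\Omega_{a,r}\to[q]$ with $[M]$ in some fixed way. For a map $\pi\colon\Omega\to[q]$, let $\pi_{a,r}\in[M]$ be its restriction to $\Omega_{a,r}$. There are $M^k$ maps $\pi$, and for every fixed $a$ the assignment
\[
\pi\longmapsto\pi_a=(\pi_{a,1},\dots,\pi_{a,k})
\]
is a bijection onto $[M]^k$.
\end{notation}

\begin{lemma}\label{lem:thin}
Let $L_{a,r,j}\in E$, for $j\in[M]$, be linear forms, and let $\lambda_{a,r}(\pi)$ be arbitrary scalars. Let $Z^\pi$ denote the substitution
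\[
Z_{a,r}\longmapsto\lambda_{a,r}(\pi)\,L_{a,r,\pi_{a,r}} .
\]
If $W$ is a thin monomial of degree $d$, then $\sum_\pi W(X_0,Z^\pi)$ is a sum of at most $M^k/q$ products of linear forms.
\end{lemma}

\begin{proof}
Let $\nu_{a,r}$ be the exponents of $W$. For each $a$ choose $\omega_a\in[k]$ so that $\nu_{a,\omega_a}$ is minimal. This defines $\omega\in\Omega$ with $\sum_a\nu_{a,\omega_a}\le1$.

Fix the values of $\pi$ outside $\omega$, and let $\pi(\omega)$ vary. The index $\pi_{a,r}$ changes only if $\omega\in\Omega_{a,r}$, that is, only if $r=\omega_a$. So, apart from scalars, at most one of the $d$ linear factors of $W(X_0,Z^\pi)$ changes. The sum of these $q$ terms is therefore a single product of linear forms. There are $M^k/q$ ways to fix $\pi$ outside $\omega$.
\end{proof}

Products can be converted to any type at bounded cost. Indeed, a multiple of a $d$-th power has type $\mu$ for every $\mu$, and the polarization identity
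\[
2^{d-1}d!\,L_1\cdots L_d=\sum_{\epsilon_2,\dots,\epsilon_d=\pm1}\epsilon_2\cdots\epsilon_d\,(L_1+\epsilon_2L_2+\dots+\epsilon_dL_d)^d
\]
gives
\begin{equation}\label{eq:convert}
r_\mu(F)\le 2^{d-1}\pr(F)
\end{equation}
for every form $F$ of degree $d$.

\begin{thm}\label{thm:boxes}
There is a constant $C$, depending only on $\mu$ and $k$, with the following property. Let $q$ and $M$ be as in Notation~\ref{not:index}, and let
\[
G=\sum_{a=1}^N\ \sum_{j\in[M]^k}c_a(j)\,\big(L_{a,1,j_1}L_{a,2,j_2}\cdots L_{a,k,j_k}\big)^2
\]
with arbitrary linear forms $L_{a,r,j}\in E$ and scalars $c_a(j)$.
\begin{enumerate}
\item If $d=2k$, then $r_\mu(G)\le(1+C/q)M^k$.
\item For any $d\ge2k$, we have $\underline r_\mu(X_0^{d-2k}G)\le(1+C/q)M^k$.
\item Let $K=\RR$ and $\mu=(1^{2k})$. If $c_a\ge0$ for $a\le N/2$ and $c_a\le0$ for $a>N/2$, then $\pr_\RR(G)\le(1+C/q)M^k$.
\end{enumerate}
\end{thm}

\begin{proof}
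Choose $\lambda_{a,1}(\pi)$ with $\gamma_a\lambda_{a,1}(\pi)^2=c_a(\pi_a)$, and put $\lambda_{a,r}(\pi)=1$ for $r>1$. Since $\pi\mapsto\pi_a$ is a bijection for each $a$, substituting $Z^\pi$ in $\sum_a\gamma_aZ_a^2$ and summing over $\pi$ gives $G$. By Lemma~\ref{lem:expand} we get, for every $t\ne0$,
\begin{equation}\label{eq:main}
t^{-2k}\sum_\pi\Pi(X_0,tZ^\pi)-t^{-2k}\sum_\pi R(X_0,tZ^\pi)
=X_0^{d-2k}G+t^{-2k}\sum_\pi R'(X_0,tZ^\pi).
\end{equation}
The first sum on the left consists of $M^k$ forms of type $\mu$. Let $C$ be $2^{d-1}$ times the number of monomials of degree $d$ in $Nk+1$ variables. By Lemma~\ref{lem:thin} and \eqref{eq:convert}, the second sum has $\mu$-rank at most $CM^k/q$.

As $t\to0$, the right-hand side of \eqref{eq:main} tends to $X_0^{d-2k}G$, which proves (2). If $d=2k$, then $R'=0$, and we obtain (1) by putting $t=1$ and $X_0=0$.

For (3) we use the real basis from Theorem~\ref{thm:basis}, ordered so that $\gamma_a>0$ exactly for $a\le N/2$. Then all $\lambda_{a,r}(\pi)$ are real, and so are all the products in the decomposition.
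\end{proof}

\begin{rmk}
For real quartics the saving can be seen directly. We have
\begin{multline*}
(X+U+V+W)(X+U-V-W)(X-U+V-W)(X-U-V+W)\\
=-2X^2(U^2+V^2+W^2)+X^4+8XUVW+g(U,V,W)
\end{multline*}
for a quartic $g$. Let $X$ run through $3m$ variables, let $(U,V,W)$ run through $m$ disjoint triples of other variables, and add. The last three terms contribute product rank $O(m)$. Hence the product of two sums of $3m$ squares is a sum of $3m^2+O(m)$ real products.
\end{rmk}

\section{Even forms and symmetric forms of even degree}\label{sec:even}

In this section $k\ge1$ and $\mu$ are fixed and $n$ tends to infinity. All error terms depend only on $k$, $\mu$ and $n$, and not on the form.

We begin with the known lower bounds. The first is the argument of \cite{NW}, and the second is the inertia argument used for hypergraph partitions in \cite{Alon,CKV}. For a real form $F$ of degree $2k$, let $i_+(F)$ and $i_-(F)$ be the positive and negative indices of the pairing $(f,g)\mapsto(fg)\circ F$ on $S_k$.

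\begin{lemma}\label{lem:lower}
If $F$ has degree $d\ge 2k$ and $\mu$ is a partition of $d$, then
\[
r_\mu(F)\ge\underline r_\mu(F)\ge H_F(k)/N_\mu(k).
\]
If $F$ is real of degree $2k$, then $\pr_\RR(F)\ge2\max\{i_+(F),i_-(F)\}\big/\binom{2k}k$.
\end{lemma}

\begin{proof}
The derivatives of order $k$ of $\prod L_i^{\mu_i}$ lie in the span of the $N_\mu(k)$ forms $\prod L_i^{\mu_i-\nu_i}$ with $0\le\nu_i\le\mu_i$ and $\sum\nu_i=k$. The number $H_F(k)$ is the rank of a matrix depending linearly on $F$. It is therefore subadditive and lower semicontinuous, which gives the first claim.

By the chain rule, the pairing of a real product of $2k$ linear forms is a pull-back of the pairing of a product of $2k$ distinct variables. Both indices of the latter equal $\frac12\binom{2k}k$. The indices do not increase under pull-back and are subadditive, which gives the second claim.
\end{proof}

\begin{notation}
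A form is \emph{even} if it is a polynomial in $X_1^2,\dots,X_n^2$. For a $k$-subset $I\subseteq[n]$ put $X_I=\prod_{i\in I}X_i$ and $x_I=\prod_{i\in I}x_i$. If $F$ is even of degree $2k$, let $c_I$ be the coefficient of $X_I^2$ in $F$, and let $m(F)$ be the number of sets $I$ with $c_I\ne0$. If $F$ is real, let $m_+(F)$ and $m_-(F)$ count the sets with $c_I>0$ and $c_I<0$.
\end{notation}

For an even form $F$, the number $(x_Ix_J)\circ F$ is zero if $I\ne J$ and is $2^kc_I$ if $I=J$. Hence
\begin{equation}\label{eq:m}
H_F(k)\ge m(F),\qquad\text{and}\qquad i_\pm(F)\ge m_\pm(F)\ \text{ if $F$ is real.}
\end{equation}

An \emph{$M$-box} is the family of all $k$-sets that have one element in each of $k$ given pairwise disjoint $M$-subsets of $[n]$. We will use the following theorem of Erd\H os.

\begin{prop}[\cite{Erdos}]\label{prop:erdos}
Given $k$, $M$ and $\eta>0$, if $n$ is large enough, then every family of at least $\eta n^k$ subsets of $[n]$ of size $k$ contains an $M$-box.
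\end{prop}

\begin{thm}\label{thm:even}
Let $F$ be an even form of degree $2k$ in $n$ variables, and let $\mu$ be a partition of $d\ge2k$.
\begin{enumerate}
\item If $d=2k$, then both $r_\mu(F)$ and $\underline r_\mu(F)$ equal $m(F)/N_\mu(k)+o(n^k)$.
\item For any $d\ge 2k$, we have $\underline r_\mu(X_0^{d-2k}F)=m(F)/N_\mu(k)+o(n^k)$.
\item If $F$ is real, then $\pr_\RR(F)=2\max\{m_+(F),m_-(F)\}\big/\binom{2k}k+o(n^k)$.
\end{enumerate}
Moreover, $H_F(k)=m(F)+o(n^k)$.
\end{thm}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:lower} and \eqref{eq:m}. For (2) we also use that the derivatives of $X_0^{d-2k}F$ of order $k$ with respect to $X_1,\dots,X_n$ span a space of dimension $H_F(k)$.

For the upper bounds, put $N=N_\mu(k)$ and $m=m(F)$, and let $\eta>0$. Choose $q\ge C/\eta$, with $C$ from Theorem~\ref{thm:boxes}, and let $M$ be as in Notation~\ref{not:index}. These numbers do not depend on $n$ or $F$.

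Start from the family of sets $I$ with $c_I\ne0$, and remove $M$-boxes from it for as long as possible. We remove at most $m/M^k$ boxes, no two of which have a member in common. For large $n$, fewer than $\eta n^k$ sets remain, by Proposition~\ref{prop:erdos}. Divide the boxes into at most $m/(NM^k)+1$ groups of at most $N$ boxes each. The sum of the terms $c_IX_I^2$ over one group is a form $G$ as in Theorem~\ref{thm:boxes}, where we take $c_a=0$ for a missing box.

The terms of $F$ not yet used are those of the remaining sets $I$, together with the squares of the monomials of degree $k$ that are not squarefree. There are $O(n^{k-1})$ of the latter. Every such term is a product of linear forms. If $d=2k$, Theorem~\ref{thm:boxes}(1) and \eqref{eq:convert} therefore give
\[
r_\mu(F)\le(1+\eta)\Big(\frac mN+M^k\Big)+2^{d-1}\big(\eta n^k+O(n^{k-1})\big).
\]
Since $m\le n^k$ and $\eta$ is arbitrary, (1) follows. By Theorem~\ref{thm:boxes}(2) the same estimate holds for $\underline r_\mu(X_0^{d-2k}F)$, which gives (2).

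For (3) we have $N=\binom{2k}k$. We remove boxes separately from the family of sets with $c_I>0$ and from the family with $c_I<0$. Each group now receives at most $N/2$ boxes of each sign. This needs at most $2\max\{m_+(F),m_-(F)\}/(NM^k)+1$ groups and leaves fewer than $2\eta n^k$ sets. We conclude in the same way from Theorem~\ref{thm:boxes}(3).

Finally, for $d=2k$ we have $m\le H_F(k)\le N\,r_\mu(F)$, so the last statement follows from (1).
\end{proof}

We turn to symmetric forms. Let $p_j=X_1^j+\dots+X_n^j$ and $p_\lambda=\prod_ip_{\lambda_i}$. For $n\ge2k$, the $p_\lambda$ with $\lambda$ a partition of $2k$ form a basis of the symmetric forms of degree $2k$. We write $c(F)$ for the coefficient of $p_2^k$ in $F$.

\begin{thm}\label{thm:sym}
Let $F$ be a symmetric form of degree $2k$ in $n\ge 2k$ variables. If $c(F)=0$, then $\pr(F)=O(n^{k-1})$. If $c(F)\ne0$, then $H_F(k)=(1+o(1))\binom nk$, and the following hold for every partition $\mu$ of $d\ge2k$.
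\begin{enumerate}
\item If $d=2k$, then both $r_\mu(F)$ and $\underline r_\mu(F)$ equal $(1+o(1))\binom nk/N_\mu(k)$.
\item For any $d\ge2k$, we have $\underline r_\mu(X_0^{d-2k}F)=(1+o(1))\binom nk/N_\mu(k)$.
\item If $F$ is real, then $\pr_\RR(F)=(2+o(1))\binom nk/\binom{2k}k$.
\end{enumerate}
\end{thm}

\begin{proof}
A partition $\lambda\ne(2^k)$ of $2k$ has at most $k-1$ parts greater than one. Expanding the corresponding factors of $p_\lambda$, and keeping the linear factors $p_1$, gives $\pr_\RR(p_\lambda)\le n^{k-1}$. Thus $F-c(F)p_2^k$ has product rank $O(n^{k-1})$, over $\RR$ if $F$ is real. This proves the first claim.

By \eqref{eq:convert}, Lemma~\ref{lem:lower} and subadditivity, each of the other quantities in the statement changes by $O(n^{k-1})$ when $F$ is replaced by $c(F)p_2^k$. The form $p_2^k$ is even and $m(p_2^k)=m_+(p_2^k)=\binom nk$. So the remaining claims follow from Theorem~\ref{thm:even}.
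\end{proof}

\begin{cor}\label{cor:eh}
Let $F$ be the elementary symmetric polynomial $e_{2k}$, the complete symmetric polynomial $h_{2k}$, or $p_2^k$. Then
\[
\pr(F)=(1+o(1))\frac{k!}{(2k)!}\,n^k\qquad\text{and}\qquad
\pr_\RR(F)=(2+o(1))\frac{k!}{(2k)!}\,n^k .
\]
In particular, \eqref{eq:NW} is asymptotically sharp in every even degree.
\end{cor}

\begin{proof}
From $\sum h_jt^j=\exp(\sum p_jt^j/j)$ and $\sum e_jt^j=\exp(\sum(-1)^{j-1}p_jt^j/j)$ we get $c(h_{2k})=1/(2^kk!)$ and $c(e_{2k})=(-1)^k/(2^kk!)$. Apply Theorem~\ref{thm:sym} with $\mu=(1^{2k})$.
\end{proof}

\begin{rmk}
Take $\mu=(1^d)$ in Theorem~\ref{thm:sym}(2) and set $X_0=1$. We find that the least number of products of $d$ affine-linear forms needed to approximate $e_{2k}$ arbitrarily well is $(1+o(1))\binom nk/\binom dk$, for every fixed $d\ge2k$. When $d$ is not restricted, Kumar \cite{Kumar} has shown that two products suffice for any form.
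\end{rmk}

\begin{rmk}
Let $Q_1,\dots,Q_k$ be non-degenerate complex quadrics in disjoint sets of $n$ variables. After diagonalizing them, Theorem~\ref{thm:even} gives $\pr(Q_1\cdots Q_k)=(1+o(1))n^k/\binom{2k}k$, while $\prod_i\pr(Q_i)=\lceil n/2\rceil^k$. So the product rank fails to be multiplicative on forms in disjoint variables, by a factor exponential in $k$.
\end{rmk}

\section{Product rank for symmetric forms of growing degree}\label{sec:growing}

We now let $d$ and $n$ tend to infinity with $d/n\to0$, and we put $k=\lfloor d/2\rfloor$. The degree may be even or odd. Let $\rho_\nu(j)$ be the real product rank of $(X_1^2+\dots+X_\nu^2)^j$, with $\rho_\nu(0)=1$.

\begin{lemma}\label{lem:gf}
For every integer $a\ge1$ and all sufficiently large $\nu$, we have
\[
\sum_{j\ge0}\rho_\nu(j)\Big(\frac{4a}\nu\Big)^j\le(6a+4)\exp(a).
\]
\end{lemma}

\begin{proof}
We have $\binom{2j}j\ge4^j/(2j+1)$. By Corollary~\ref{cor:eh}, if $\nu$ is large, then
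\[
\rho_\nu(j)\le3(2j+1)\frac{(\nu/4)^j}{j!}\qquad\text{for }0\le j\le24a .
\]
These terms contribute at most $\sum_j3(2j+1)a^j/j!=(6a+3)\exp(a)$. For the other terms we count monomials, which gives $\rho_\nu(j)\le\binom{\nu+j-1}j$. If $\nu\ge16a$, they contribute at most
\[
2^{-24a}\sum_{j\ge0}\binom{\nu+j-1}j\Big(\frac{8a}\nu\Big)^j
=2^{-24a}\Big(1-\frac{8a}\nu\Big)^{-\nu}\le2^{-24a}\exp(16a)\le1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quadric}
Uniformly for $0\le m\le k$, we have $\rho_n(m)\le\exp(k+o(k))\,\big(\frac n{4k}\big)^m$.
\end{lemma}

\begin{proof}
Fix $a\ge1$, and split the variables into $g=\lceil k/a\rceil$ groups of size at most $\nu=\lceil n/g\rceil$. Since $n/k\to\infty$, Lemma~\ref{lem:gf} eventually applies to $\nu$. Writing $p_2$ as a sum over the groups and expanding $p_2^m$, we get
\[
\rho_n(m)\le\sum_{j_1+\dots+j_g=m}\rho_\nu(j_1)\cdots\rho_\nu(j_g)
\le\big((6a+4)\exp(a)\big)^g\Big(\frac\nu{4a}\Big)^m .
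\]
As $ag\ge k$ and $g\le k$, we have $\frac\nu{4a}\le\frac n{4k}\big(1+\frac kn\big)$. Hence
\[
\rho_n(m)\le\big((6a+4)\exp(a)\big)^{k/a+1}\exp(k^2/n)\Big(\frac n{4k}\Big)^m .
\]
The claim follows because $a$ is arbitrary and $(6a+4)^{1/a}\to1$.
\end{proof}

\begin{thm}\label{thm:growing}
Let $d\to\infty$ and $d/n\to0$. Every symmetric form $F$ of degree $d$ in $n$ variables over $K$ satisfies
\[
\pr_K(F)\le2^{-d+o(d)}\binom n{\lfloor d/2\rfloor}.
\]
For $F=e_d$ and $F=h_d$ we have $\pr_K(F)=2^{-d+o(d)}\binom n{\lfloor d/2\rfloor}$.
\end{thm}

\begin{proof}
For the upper bound it suffices to estimate $\sum_\lambda\pr_\RR(p_\lambda)$ over the partitions $\lambda$ of $d$. Let $m_j$ be the number of parts of $\lambda$ equal to $j$, and put $t=\sum_{j\ge3}m_j$ and $w=\sum_{j\ge3}jm_j$. Since $2m_2+w\le2k+1$, we have $m_2\le k-\lfloor w/2\rfloor$. The form $p_j^{m_j}$ has $\binom{n+m_j-1}{m_j}\le(2n)^{m_j}/m_j!$ monomials.

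Put $\theta=4k/n$ and fix $0<\eta\le1/4$. Eventually $\theta\le\eta$, and then Lemma~\ref{lem:quadric} gives
\[
\pr_\RR(p_\lambda)\le\rho_n(m_2)\prod_{j\ge3}\frac{(2n)^{m_j}}{m_j!}
\le\exp(k+o(k))\,\theta^{-k}\,\theta^{\lfloor w/2\rfloor-t}\prod_{j\ge3}\frac{(8k)^{m_j}}{m_j!}.
\]
The exponent $\lfloor w/2\rfloor-t$ is non-negative and is at least $w/2-t-1/2$. Therefore
\[
\theta^{\lfloor w/2\rfloor-t}\le\eta^{-1/2}\prod_{j\ge3}\eta^{(j/2-1)m_j}.
\]
A partition of $d$ is determined by $m_2\in\{0,\dots,k\}$ and the $m_j$ with $j\ge3$. Since $\sum_{j\ge3}\eta^{j/2-1}\le2\sqrt\eta$, summing over these numbers gives
\[
\sum_\lambda\pr_\RR(p_\lambda)\le\exp(k+o(k))\,\theta^{-k}\,(k+1)\,\eta^{-1/2}\exp(16k\sqrt\eta).
\]
As $\eta$ is arbitrary, the sum is at most $\exp(k+o(k))\,4^{-k}(n/k)^k$. By Stirling's formula $\binom nk=\exp(k+o(k))(n/k)^k$, and the upper bound follows.

For the lower bounds, by Lemma~\ref{lem:lower} and $\binom dk\le2^d$, it is enough to know that $H_F(k)\ge\binom nk$. The algebra $S/\ann(h_d)$ is compressed, so $H_{h_d}(k)=\binom{n+k-1}k$; see \cite{GL} or \cite[Theorem 2.11]{BMMN}. For $e_{2k}$, the number $(x_Ix_J)\circ e_{2k}$ is one if the $k$-sets $I$ and $J$ are disjoint and zero otherwise. Up to the factor $(n-2k)!$, this is the matrix of the pairing in Theorem~\ref{thm:basis} for $\mu=(1^n)$, so it is invertible. Finally, $(x_1+\dots+x_n)\circ e_{2k+1}=(n-2k)e_{2k}$. Hence $\ann(e_{2k+1})\subseteq\ann(e_{2k})$, and the odd case follows from the even one.
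\end{proof}

\begin{rmk}\label{rmk:odd}
We have not determined the leading constant for a fixed odd degree $d=2k+1$. The only partitions of $d$ with $k$ parts greater than one are $(2^k,1)$ and $(3,2^{k-1})$. Since a sum of two cubes splits over $\CC$, we have $\pr(p_3)\le\lceil n/2\rceil$. Corollary~\ref{cor:eh} then gives, for every symmetric form $F$ of degree $d$,
\[
\pr(F)\le(1+o(1))\binom nk\left(\binom{2k}k^{-1}+\frac k2\binom{2k-2}{k-1}^{-1}\right)
\le(2d+o(1))\frac{\binom nk}{\binom dk}.
\]
For $e_d$ and $h_d$ this is within a factor $2d+o(1)$ of the lower bound.

In odd degree the bound of Lemma~\ref{lem:lower} need not be asymptotically sharp. For $p_3$ it gives $n/3$. However, a sum of $r$ products of three linear forms is singular wherever two chosen factors of every product vanish, and $p_3$ defines a smooth hypersurface. Thus $2r\ge n$, and $\pr(p_3)=\lceil n/2\rceil$.
\end{rmk}

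\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs}, Graphs Combin. \textbf{2} (1986), 95--100.

\bibitem{Babu} A.~Babu, \emph{New bounds on the Graham--Pollak theorem for hypergraphs}, arXiv:2607.15658.

\bibitem{BMMN} M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{Waring and cactus ranks and Strong Lefschetz Property for annihilators of symmetric forms}, arXiv preprint, 2020.

\bibitem{CCGO} M.~V.~Catalisano, L.~Chiantini, A.~V.~Geramita and A.~Oneto, \emph{Waring-like decompositions of polynomials, 1}, Linear Algebra Appl. \textbf{533} (2017), 311--325.

\bibitem{CKV} S.~M.~Cioab\u a, A.~K\"undgen and J.~Verstra\"ete, \emph{On decompositions of complete hypergraphs}, J. Combin. Theory Ser. A \textbf{116} (2009), 1232--1234.

\bibitem{Erdos} P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

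\bibitem{Filmus} Y.~Filmus, \emph{An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin. \textbf{23} (2016), Paper 1.23.

\bibitem{GL} F.~Gesmundo and J.~M.~Landsberg, \emph{Explicit polynomial sequences with maximal spaces of partial derivatives and a question of K.~Mulmuley}, Theory Comput. \textbf{15} (2019), Paper 3.

\bibitem{Kumar} M.~Kumar, \emph{On the power of border of depth-3 arithmetic circuits}, ACM Trans. Comput. Theory \textbf{12} (2020), Article 5.

\bibitem{LMT} I.~Leader, L.~Mili\'cevi\'c and T.~S.~Tan, \emph{Decomposing the complete $r$-graph}, J. Combin. Theory Ser. A \textbf{154} (2018), 21--31.

\bibitem{LT} I.~Leader and T.~S.~Tan, \emph{Improved bounds for the Graham--Pollak problem for hypergraphs}, Electron. J. Combin. \textbf{25} (2018), Paper 1.4.

\bibitem{Lee} H.~Lee, \emph{Power sum decompositions of elementary symmetric polynomials}, Linear Algebra Appl. \textbf{492} (2016), 89--97.

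\bibitem{NW} N.~Nisan and A.~Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97), 217--234.

\bibitem{Pan} V.~Ya.~Pan, \emph{New fast algorithms for matrix operations}, SIAM J. Comput. \textbf{9} (1980), 321--342.

\bibitem{RSV} J.~Radhakrishnan, P.~Sen and S.~Vishwanathan, \emph{Depth-3 arithmetic circuits for $S_n^2(X)$ and extensions of the Graham--Pollack theorem}, FSTTCS 2000, Lecture Notes in Comput. Sci. \textbf{1974}, Springer, 2000, 176--187.

\bibitem{Srinivasan} M.~K.~Srinivasan, \emph{Symmetric chains, Gelfand--Tsetlin chains, and the Terwilliger algebra of the binary Hamming scheme}, J. Algebraic Combin. \textbf{34} (2011), 301--322.

\bibitem{Stanley} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{Watanabe} J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, 1987, 303--312.

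\end{thebibliography}

\end{document}
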